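# Ballistic spin transport in the boundary driven XXZ chain at arbitrary driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the XXZ spin chain between two Markovian reservoirs of different polarisation. For every anisotropy $|\Delta|<1$ and every coupling strength we prove that the stationary spin current has an explicit positive lower bound which is independent of the length. For the interacting chain, such ballistic behaviour had been derived only for fully polarised reservoirs, where the steady state is known exactly. Our argument needs no formula for the steady state. It combines an entropy balance with an operator norm estimate for the boundary part of Prosen's non-local charge. We also prove ballistic transport for $|\Delta|\ge1$ whenever the two polarisations differ in absolute value.

**Contents**

1. Introduction and Summary
2. The steady state and its entropy balance
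3. A contractive recursion for the non-local charge
4. Ballistic transport in the easy-plane regime
5. Polarisations of different size at arbitrary anisotropy

A. Appendix

## 1 Introduction and Summary

Transport in a quantum spin chain is usually studied in one of two settings: through equilibrium correlations of the isolated chain, or through the steady state of a finite chain placed between two reservoirs. This paper deals with the second setting, in the form used in [PZ09, Pr11a, Pr11b] and reviewed in [Pr15, BHK+21, LPS22].

The system is the XXZ chain of $n\ge3$ spins $\frac12$ with anisotropy $\Delta\in\mathbb R$,

$$H=\sum_{j=1}^{n-1}h_j\ ,\qquad h_j=\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\tfrac{\Delta}{2}\,\sigma^z_j\sigma^z_{j+1}\ .\tag{1.1}$$

The left reservoir drives $\sigma^z_1$ towards a value $\mu_L$ at rate $\Gamma_L>0$, and the right reservoir drives $\sigma_n^z$ towards $\mu_R<\mu_L$ at rate $\Gamma_R>0$. There is no noise in the bulk. The resulting Lindblad equation, written out in Section 2.1, has a unique steady state, which carries a spin current $J=J(n)$. We call the transport *ballistic* if $\inf_nJ(n)>0$. The case studied most is that of *opposite reservoirs*,

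$$\Gamma_L=\Gamma_R=\Gamma\ ,\qquad \mu_L=-\mu_R=\mu\in(0,1]\ .\tag{1.2}$$

According to the accepted phase diagram [LPS22], which rests largely on numerical work such as [PZ09, BCP+09], transport is ballistic for $|\Delta|<1$ at every value of $\mu$. The problem we address is therefore:

> Prove that for $|\Delta|<1$ the stationary current stays bounded away from zero as $n\to\infty$, for arbitrary driving and arbitrary coupling.

The following cases have been treated before.

- For $\Delta=0$ the model consists of free fermions and the current is known [KP09].
- For maximal driving, $\mu=1$, Prosen found the steady state in matrix product form [Pr11b], see also [KPS13]. When $\frac1\pi\arccos\Delta$ is rational, the current is then governed by a finite transfer matrix. A recent analysis of its dependence on $\Delta$ is [Na26].
- For general $\mu$, the first orders of an expansion in $\Gamma$ at fixed $n$ were given in [Pr11a, Pr12], without a bound on the remainder.

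For $\Delta\neq0$ and partially polarised reservoirs no exact solution is available, and we know of no earlier lower bound on $J$ that is uniform in $n$.

The first order of the expansion in [Pr11a] produced a non-local operator $Z$ which is conserved up to boundary terms,

$$[H,Z]=\tfrac12(\sigma^z_n-\sigma_1^z)\ .\tag{1.3}$$

Estimates of its Hilbert-Schmidt norm give lower bounds on the high temperature Drude weight of the isolated chain [Pr11a, IP13, PI13]. They do not control expectation values in an unknown state far from equilibrium, where one may lose a factor $2^{n/2}$.

Our first main result is an estimate in the operator norm (Theorem 3.4). For $|\Delta|<1$, the part of $Z$ which acts non-trivially on the first spin is

$$\frac{\sigma_1^+\,W}{\sqrt{1-\Delta^2}}\qquad\text{with}\qquad\|W\|\le1\ ,\tag{1.4}$$

and the same holds at the other end. The reason is that $W$ is obtained by iterating a matrix polynomial which maps contractions to contractions. No arithmetic condition on $\Delta$ enters.

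By (1.3) and (1.4), a difference in magnetisation between the two ends forces an end spin to be correlated with a bounded observable of the remaining chain. The reservoir destroys such correlations and thereby produces entropy, and in a steady state the entropy production is proportional to the current. This leads to our second main result (Theorem 4.2). For opposite reservoirs, $|\Delta|<1$, and all $n$, $\Gamma$, $\mu$,

$$\frac{\mu}{\dfrac2\Gamma+\dfrac{\Gamma}{1-\Delta^2}}\ \le\ J\ \le\ \frac{\mu}{\dfrac2\Gamma+\dfrac\Gamma4}\ .\tag{1.5}$$

The constant $1/(1-\Delta^2)$ cannot be lowered when $\frac1\pi\arccos\Delta$ is irrational (Proposition 4.5). Theorem 4.4 gives two-sided bounds of the same kind for all couplings $\Gamma_L,\Gamma_R$ and all $-1<\mu_R<\mu_L<1$.

Finally, replacing $Z$ by the energy current, we show that transport is also ballistic for $|\Delta|\ge1$ as soon as $|\mu_L|\ne|\mu_R|$ (Theorem 5.1). Thus, for partially polarised reservoirs, the chain is ballistic everywhere outside the set $\{|\Delta|\ge1,\ \mu_L=-\mu_R\}$. On that set the current is expected to tend to zero [Zn11, LPS22]. We do not prove this, and we do not address the convergence of $J(n)$ in the ballistic region.

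The plan of the paper is the following. Section 2 sets up the model and contains two entropy inequalities. In Section 3 we construct $Z$ from a recursion and prove (1.3) and (1.4). The bounds for $|\Delta|<1$ are derived in Section 4, and arbitrary anisotropies are treated in Section 5. Two routine arguments are deferred to the appendix.

## 2 The steady state and its entropy balance

In this section we define the steady state and show that the entropy produced by a reservoir controls the correlations between the spin it acts on and all other spins.

We use the following conventions. We set $\sigma^\pm=\frac12(\sigma^x\pm i\sigma^y)$. The symbol $\|\cdot\|$ denotes the operator norm, and a *contraction* is an operator of norm at most one. A state $\rho$ is *faithful* if it is positive definite. We write $\langle O\rangle=\operatorname{tr}(\rho O)$ and $S(\rho)=-\operatorname{tr}(\rho\log\rho)$. All Hilbert spaces are finite-dimensional.

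### 2.1 Input data: the reservoirs and the current

A reservoir with coupling $\Gamma>0$ and polarisation $\mu\in[-1,1]$ acts on one spin through

$$\mathcal D\rho=\Gamma\sum_\pm\frac{1\pm\mu}{2}\Big(\sigma^\pm\rho\,\sigma^\mp-\tfrac12\{\sigma^\mp\sigma^\pm,\rho\}\Big)\ .\tag{2.1}$$

For an operator $B$ acting on the other spins, the adjoint map satisfies

$$\mathcal D^*B=0\ ,\qquad\mathcal D^*(\sigma^\pm B)=-\tfrac\Gamma2\,\sigma^\pm B\ ,\qquad\mathcal D^*(\sigma^zB)=\Gamma(\mu-\sigma^z)B\ .\tag{2.2}$$

Let $\mathcal D_L$ act on site $1$ with parameters $\Gamma_L,\mu_L$, and let $\mathcal D_R$ act on site $n$ with parameters $\Gamma_R,\mu_R$. A *steady state* is a state $\rho$ with

$$-i[H,\rho]+\mathcal D_L\rho+\mathcal D_R\rho=0\ .\tag{2.3}$$

For opposite reservoirs this is the equation of [Pr11a, Pr11b] with $\varepsilon=\Gamma$. The next statement is standard, cf. [Pr12]. A proof is included in Appendix A.1.

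**Lemma 2.1.** *If $|\mu_L|<1$, there is exactly one steady state, and it is faithful.*

For opposite reservoirs with $\mu=1$ the steady state is also unique [Pr12] and faithful [Pr11b].

In the steady state every operator $O$ satisfies

$$\big\langle\, i[H,O]+\mathcal D_L^*O+\mathcal D_R^*O\,\big\rangle=0\ .\tag{2.4}$$

Put $z_L=\langle\sigma^z_1\rangle$ and $z_R=\langle\sigma^z_n\rangle$. Taking $O=\frac12\sigma_j^z$ shows that the current $J=\langle i(\sigma_j^+\sigma_{j+1}^--\sigma_j^-\sigma_{j+1}^+)\rangle$ does not depend on $j$, and that

$$J=\tfrac{\Gamma_L}{2}(\mu_L-z_L)=\tfrac{\Gamma_R}{2}(z_R-\mu_R)\ .\tag{2.5}$$

From the definition of $J$ we also have

$$|\langle\sigma_j^+\sigma^-_{j+1}\rangle|\ge\tfrac12|J|\ .\tag{2.6}$$

### 2.2 Entropy production and boundary correlations

In the next two lemmas, $\rho$ is any faithful state on $\mathbb C^2\otimes\mathcal K$, and the map $\mathcal D$ of (2.1) acts on the first factor. The rate at which $\mathcal D$ changes the entropy is

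$$\dot S=\frac{d}{dt}S(e^{t\mathcal D}\rho)\Big|_{t=0}=-\operatorname{tr}\big((\mathcal D\rho)\log\rho\big)\ .$$

For $|\mu|<1$, the *entropy production* in the sense of Spohn [Sp78] is

$$\Sigma=\dot S+\beta\operatorname{tr}(\sigma^z\,\mathcal D\rho)\ ,\qquad\beta=\operatorname{artanh}\mu\ .$$

Using entropy production to control boundary terms is a familiar device for classical chains, see e.g. [BO05]. We need the following quantum version, whose constants do not depend on $\mathcal K$.

**Lemma 2.2.** *Let $|\mu|<1$. For every contraction $B$ on $\mathcal K$,*

$$\Sigma\ \ge\ 2\Gamma\,|\langle\sigma^\pm B\rangle|^2\qquad\text{and}\qquad\Sigma\ \ge\ \tfrac\Gamma2\,|\langle(\mu-\sigma^z)B\rangle|^2\ .$$

*Proof.* Work in an orthonormal eigenbasis of $\rho$, with eigenvalues $\lambda_k>0$. Set

$$f=\tfrac12(1+\mu)\ ,\qquad w_{kl}=|\sigma^+_{kl}|^2\ ,\qquad a_l=f\lambda_l\ ,\qquad b_k=(1-f)\lambda_k\ .$$

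Then (2.1) gives

$$\dot S=\Gamma\sum_{k,l}w_{kl}(a_l-b_k)\log\frac{\lambda_l}{\lambda_k}\ ,\qquad\operatorname{tr}(\sigma^z\mathcal D\rho)=2\Gamma\sum_{k,l}w_{kl}(a_l-b_k)\ .$$

We have $2\beta=\log\frac f{1-f}$, and $(a-b)\log\frac ab\ge2\frac{(a-b)^2}{a+b}$ for $a,b>0$. Hence

$$\Sigma=\Gamma\sum_{k,l}w_{kl}(a_l-b_k)\log\frac{a_l}{b_k}\ \ge\ 2\Gamma\sum_{k,l}\frac{|X_{kl}|^2}{a_l+b_k}\ ,\qquad X:=f\sigma^+\rho-(1-f)\rho\,\sigma^+\ .$$

For a contraction $Y$ on $\mathbb C^2\otimes\mathcal K$,

$$\sum_{k,l}|Y_{lk}|^2(a_l+b_k)=f\langle YY^*\rangle+(1-f)\langle Y^*Y\rangle\le1\ .$$

The Cauchy-Schwarz inequality therefore yields $\Sigma\ge2\Gamma|\operatorname{tr}(XY)|^2$, where

$$\operatorname{tr}(XY)=f\langle Y\sigma^+\rangle-(1-f)\langle\sigma^+Y\rangle\ .$$

For $Y=\sigma^zB$ this trace is $\langle\sigma^+B\rangle$, and for $Y=\sigma^-B$ it is $\frac12\langle(\mu-\sigma^z)B\rangle$. The bound for $\sigma^-$ follows from $\langle\sigma^-B\rangle=\overline{\langle\sigma^+B^*\rangle}$. ∎

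For opposite reservoirs we will use a variant which does not degenerate as $\mu\to1$.

**Lemma 2.3.** *Let $|\mu|\le1$ and $z=\langle\sigma^z\rangle$. If $\dot S\le0$, then every contraction $B$ on $\mathcal K$ satisfies*

$$2\,|\langle\sigma^+B\rangle|^2\le z(\mu-z)\ .$$

*Proof. Reduction to one spin:* Fix $t>0$ and let $\Phi=e^{t\mathcal D}$, a channel on the spin. For a joint state $\xi$ of the spin and a second system, put

$$g(\xi)=S\big((\Phi\otimes\mathrm{id})\xi\big)-S(\xi)\ .$$

In an isometric dilation of $\Phi$, the number $-g(\xi)$ is the entropy of the environment conditioned on the spin and the second system. By strong subadditivity [LR73], this conditional entropy does not decrease when a channel is applied to the second system. Hence $g$ does not increase under such a channel.

Write $B=U|B|$ with $U$ unitary. Then $B$ is the mean of the two unitaries $U\big(|B|\pm i\sqrt{1-|B|^2}\big)$. Their spectral decompositions give

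$$B=\sum_ke^{i\theta_k}E_k\ ,\qquad \theta_k\in\mathbb R\ ,\qquad 0\neq E_k\ge0\ ,\qquad\sum_kE_k=1\ .$$

Starting from $\rho$, carry out three operations.

1. Apply the measurement $(E_k)$ to $\mathcal K$. The result is $\bigoplus_k\rho_k$, where $\rho_k=\operatorname{tr}_{\mathcal K}(\rho E_k)$ is positive definite.
2. Replace $\rho_k$ by $u_k\rho_ku_k^*$, where $u_k$ is a rotation about the $z$-axis with $u_k^*\sigma^+u_k=e^{i\theta_k}\sigma^+$.
3. Discard the label $k$. The result is the faithful one-spin state $\omega=\sum_ku_k\rho_ku_k^*$.

Steps 1 and 3 do not increase $g$. Step 2 leaves $g$ unchanged, because $\Phi$ commutes with rotations about the $z$-axis. Thus $g(\omega)\le g(\rho)$. Since $\omega$ does not depend on $t$, we may divide by $t$ and let $t\to0$ to find

$$\frac d{dt}S(e^{t\mathcal D}\omega)\Big|_{t=0}\le\dot S\le0\ .\tag{2.7}$$

*The one-spin computation:* By construction, $\operatorname{tr}(\omega\sigma^z)=z$ and $\operatorname{tr}(\omega\sigma^+)=p:=\langle\sigma^+B\rangle$. So the Bloch vector of $\omega$ has squared length $r^2=z^2+4|p|^2<1$. The entropy of a spin is a smooth function of $r^2\in[0,1)$ with strictly negative derivative $-\operatorname{artanh}(r)/(2r)$. Therefore (2.7) and (2.2) give

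$$0\le\frac{d}{dt}r^2\Big|_{t=0}=2\Gamma z(\mu-z)-4\Gamma|p|^2\ .\qquad∎$$

Now let $\rho$ be the steady state again, and denote by $\dot S_L,\Sigma_L,\beta_L$ and $\dot S_R,\Sigma_R,\beta_R$ the above quantities for the two reservoirs. Multiplying (2.3) by $\log\rho$ and taking the trace gives

$$\dot S_L+\dot S_R=0\ .\tag{2.8}$$

If $|\mu_L|,|\mu_R|<1$, then (2.5) turns this into

$$\Sigma_L+\Sigma_R=2(\beta_L-\beta_R)\,J\ .\tag{2.9}$$

In particular, $J\ge0$ when $\mu_L>\mu_R$.

## 3 A contractive recursion for the non-local charge

This section concerns the Hamiltonian alone. We assume $|\Delta|<1$ and write

$$\Delta=c=\cos\gamma\ ,\qquad s=\sin\gamma>0\ ,\qquad 0<\gamma<\pi\ .$$

### 3.1 The operators $W_j$

**Definition 3.1.** Put $W_{n+1}=0$, and for $j=n,\dots,1$ define

$$W_j=c\,W_{j+1}+s\,\sigma_j^--s\,\sigma_j^+\,W_{j+1}^2\ .\tag{3.1}$$

Furthermore, set

$$Z_j=\frac1s\sum_{k=j}^{n-1}\sigma_k^+W_{k+1}\ ,\qquad Z=Z_1\ .$$

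The operators $W_j$ and $Z_j$ act on the sites $j,\dots,n$ only.

**Lemma 3.2.** *Each $W_j$ is a contraction. For $k\ge1$ and $j\le n$,*

$$W_j^k=\cos(k\gamma)\,W_{j+1}^k+\sin(k\gamma)\big(\sigma_j^-W_{j+1}^{k-1}-\sigma_j^+W_{j+1}^{k+1}\big)\ .\tag{3.2}$$

*Proof.* Abbreviate $x=W_{j+1}$. As a block matrix with respect to site $j$,

$$W_j=\begin{pmatrix}cx&-sx^2\\ s&cx\end{pmatrix}=\begin{pmatrix}x&0\\0&1\end{pmatrix}\begin{pmatrix}c&-s\\ s&c\end{pmatrix}\begin{pmatrix}1&0\\0&x\end{pmatrix}.\tag{3.3}$$

The middle factor is unitary. If $\|x\|\le1$, the outer factors are contractions. The first claim follows by downward induction on $j$.

For the second claim, write $W_j=cx+sK$ with $K=\sigma_j^--\sigma_j^+x^2$. The operator $K$ commutes with $x$ and satisfies $K^2=-x^2$. Induction on $k$ and the addition theorems give $W_j^k=\cos(k\gamma)x^k+\sin(k\gamma)x^{k-1}K$, which is (3.2). ∎

### 3.2 Conservation up to boundary terms

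Let $H_j=\sum_{k=j}^{n-1}h_k$, so that $H_1=H$ and $H_n=0$. In the two inductions below we relabel the sites $j,j+1$ as $1,2$ and abbreviate

$$h=h_j\ ,\qquad x=W_{j+2}\ ,\qquad V=W_{j+1}=cx+s\sigma_2^--s\sigma_2^+x^2\ .$$

Note that $x$ commutes with $V$ and with all operators on these two sites. From (1.1) one finds, for scalars $a,b$,

$$\begin{aligned}[h,\,a\sigma_1^\pm+b\sigma_2^\pm]&=\pm(ca-b)\,\sigma_1^\pm\sigma_2^z\pm(cb-a)\,\sigma_1^z\sigma_2^\pm\ ,\\ [h,\sigma_1^+\sigma_2^-]&=\tfrac12(\sigma_2^z-\sigma_1^z)\ ,\qquad[h,\sigma_1^+\sigma_2^+]=0\ .\end{aligned}\tag{3.4}$$

**Lemma 3.3.** *For $1\le j\le n$ we have $[H_j,W_j]=s^2\,\sigma_j^z\,W_{j+1}$.*

*Proof.* For $j=n$ both sides vanish. Let $j<n$ and assume that $[H_{j+1},V]=s^2\sigma_2^zx$. Then

$$[H_{j+1},V^2]=s^2x\{\sigma_2^z,V\}=2cs^2x^2\sigma_2^z\ ,$$

and so

$$[H_{j+1},W_j]=cs^2x\,\sigma_2^z-2cs^3x^2\,\sigma_1^+\sigma_2^z\ .\tag{3.5}$$

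Next, insert $V$ and $V^2=(c^2-s^2)x^2+2cs(x\sigma_2^--x^3\sigma_2^+)$ into (3.1):

$$W_j=s(\sigma_1^-+c\sigma_2^-)+x\big(c^2-2cs^2\sigma_1^+\sigma_2^-\big)-sx^2\big((c^2-s^2)\sigma_1^++c\sigma_2^+\big)+2cs^2x^3\sigma_1^+\sigma_2^+\ .$$

Applying (3.4) term by term gives

$$[h,W_j]=s^3\sigma_1^z\sigma_2^-+cs^2x(\sigma_1^z-\sigma_2^z)+2cs^3x^2\sigma_1^+\sigma_2^z-s^3x^2\sigma_1^z\sigma_2^+\ .\tag{3.6}$$

In the sum of (3.5) and (3.6) the terms containing $\sigma_2^z$ cancel. What remains is $s^2\sigma_1^z(s\sigma_2^-+cx-sx^2\sigma_2^+)=s^2\sigma_1^zV$. ∎

Let $\vartheta$ be the $*$-automorphism which reflects the chain and flips all spins,

$$\vartheta(\sigma_j^\pm)=\sigma_{n+1-j}^\mp\ ,\qquad\vartheta(\sigma_j^z)=-\sigma^z_{n+1-j}\ .$$

It preserves $H$, the trace and the norm.

**Theorem 3.4.** *Let $|\Delta|<1$.*

*(i) $[H,Z]=\frac12(\sigma_n^z-\sigma_1^z)$.*

*(ii) We have*

$$Z=Z_2+\frac1s\,\sigma_1^+W=\vartheta(Z_2)+\frac1s\,\widetilde W\sigma_n^-\ ,\tag{3.7}$$

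*where $W=W_2$ and $\widetilde W=\vartheta(W)$ are contractions. The operators $Z_2$ and $W$ act trivially on site $1$, and $\vartheta(Z_2)$ and $\widetilde W$ act trivially on site $n$.*

*Proof. Part (i):* For $j<n$, in the notation introduced above,

$$[H_j,Z_j]-[H_{j+1},Z_{j+1}]=\tfrac1s\,\sigma_1^+[H_{j+1},V]+\tfrac1s\,[h,\ \sigma_1^+V+\sigma_2^+x]\ .$$

By Lemma 3.3, the first term on the right is $sx\,\sigma_1^+\sigma_2^z$. Since

$$\sigma_1^+V+\sigma_2^+x=x(c\sigma_1^++\sigma_2^+)+s\sigma_1^+\sigma_2^--sx^2\sigma_1^+\sigma_2^+\ ,$$

the second term is $-sx\,\sigma_1^+\sigma_2^z+\frac12(\sigma_2^z-\sigma_1^z)$ by (3.4). In the original labelling, the right hand side is thus $\frac12(\sigma_{j+1}^z-\sigma_j^z)$. Summing over $j$ proves (i).

*Part (ii):* The first equality in (3.7) is the definition of $Z$, and $\|W\|\le1$ by Lemma 3.2. The remaining assertions follow once we show that $\vartheta(Z)=Z$.

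Call a sequence $k_0,\dots,k_n$ of non-negative integers an *excursion* if $k_0=k_n=0$, if $|k_m-k_{m-1}|\le1$ for all $m$, and if $\{m\,|\,k_m>0\}$ is a non-empty interval. Expand each summand of $Z$ by repeated use of (3.2), letting $k_m$ record the power of $W_{m+1}$. Since $W_{n+1}=0$, we obtain

$$Z=\sum_{\text{excursions}}\ \prod_{m=1}^n\mathrm{wt}(k_{m-1},k_m)\ \sigma_m^{\,k_m-k_{m-1}}\ .\tag{3.8}$$

Here the superscripts $+1,0,-1$ stand for $\sigma^+,1,\sigma^-$, and the weights are

$$\mathrm{wt}(k,k)=\cos k\gamma\ ,\qquad\mathrm{wt}(k+1,k)=\sin(k+1)\gamma\ ,\qquad\mathrm{wt}(k,k+1)=\begin{cases}1/s&k=0\ ,\\-\sin k\gamma&k\ge1\ .\end{cases}$$

The map $\vartheta$ sends the spin monomial of an excursion to that of the reversed excursion $k_n,\dots,k_0$. An excursion steps from $k$ to $k+1$ exactly as often as from $k+1$ to $k$. The reversed excursion therefore has the same number of steps of each kind, and hence the same weight. This proves $\vartheta(Z)=Z$. ∎

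**Remark 3.5.** The weight of an excursion depends only on the numbers $\cos k\gamma$ and on the products $\mathrm{wt}(k,k+1)\,\mathrm{wt}(k+1,k)$. These products equal $1$ for $k=0$ and $-\sin(k\gamma)\sin((k+1)\gamma)$ for $k\ge1$. The matrix product operator of [Pr11a] has the same data. Hence $Z$ is Prosen's operator, and part (i) is his identity. What the recursion adds is the norm bound in part (ii). This bound relies on cancellations between excursions, which are made visible by the factorisation (3.3).

## 4 Ballistic transport in the easy-plane regime

We now combine the two preceding sections. Throughout, $|\Delta|<1$ and expectation values refer to the steady state.

**Lemma 4.1.** *With $p_L=\langle\sigma_1^+W\rangle$ and $p_R=\langle\widetilde W\sigma_n^-\rangle$ we have*

$$z_L-z_R=\frac is\,\big(\Gamma_Lp_L+\Gamma_Rp_R\big)\ .\tag{4.1}$$

*Proof.* By (3.7) and (2.2),

$$\mathcal D_L^*Z=-\frac{\Gamma_L}{2s}\sigma_1^+W\ ,\qquad\mathcal D_R^*Z=-\frac{\Gamma_R}{2s}\widetilde W\sigma_n^-\ .$$

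Insert these expressions and Theorem 3.4 (i) into (2.4). ∎

### 4.1 Opposite reservoirs

**Theorem 4.2.** *Let $|\Delta|<1$ and let the reservoirs be as in (1.2). For all $n$, all $\Gamma>0$ and all $0<\mu\le1$,*

$$\frac{\mu}{2/\Gamma+\Gamma/(1-\Delta^2)}\ \le\ J\ \le\ \frac\mu{2/\Gamma+\Gamma/4}\ .$$

*Proof.* The map $\vartheta$ preserves $H$ and exchanges $\mathcal D_L$ and $\mathcal D_R$. By uniqueness, it fixes the steady state. Consequently,

$$z:=z_L=-z_R\ ,\qquad p_L=p_R\ ,\qquad\dot S_L=\dot S_R\ .$$

By (2.8) we get $\dot S_L=0$. Lemma 2.3 and (2.5) now show that every contraction $B$ on the sites $2,\dots,n$ satisfies

$$2|\langle\sigma_1^+B\rangle|^2\le z(\mu-z)=\frac{2zJ}\Gamma\ .\tag{4.2}$$

In particular $0\le z\le\mu$, and so $J\ge0$.

*Lower bound:* By (4.1), $|p_L|=sz/\Gamma$. Theorem 3.4 allows us to take $B=W$ in (4.2), which gives $s^2z^2\le\Gamma zJ$. Thus $z\le\Gamma J/s^2$; this also holds if $z=0$. Using (2.5) once more,

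$$\mu=z+\frac{2J}\Gamma\le J\Big(\frac\Gamma{s^2}+\frac2\Gamma\Big)\ .$$

*Upper bound:* Take $B=\sigma_2^-$ in (4.2). By (2.6) we obtain $J^2/2\le2zJ/\Gamma$. As $J>0$, this means $z\ge\Gamma J/4$, and hence $\mu\ge J(\Gamma/4+2/\Gamma)$. ∎

**Remark 4.3.** The theorem implies

$$0\le\frac{\mu\Gamma}2-J\le\frac{\mu\,\Gamma^3}{4(1-\Delta^2)}\ .$$

The weak coupling value $J\approx\mu\Gamma/2$ of [Pr11a] is therefore valid uniformly in the length. At strong coupling the theorem shows that $J$ is of order $\mu/\Gamma$, again uniformly in the length.

### 4.2 General reservoirs

For $-1<\mu_R<\mu_L<1$ define

$$\kappa=\frac{\operatorname{artanh}\mu_L-\operatorname{artanh}\mu_R}{\mu_L-\mu_R}\ ,\qquad R=\frac1{\Gamma_L}+\frac1{\Gamma_R}\ .\tag{4.3}$$

**Theorem 4.4.** *Let $|\Delta|<1$. For all $n$, all $\Gamma_L,\Gamma_R>0$ and all $-1<\mu_R<\mu_L<1$,*

$$\frac{\mu_L-\mu_R}{4R+\kappa\,(\Gamma_L+\Gamma_R)/(1-\Delta^2)}\ \le\ J\ \le\ \frac{8\kappa\,(\mu_L-\mu_R)}{4R+\Gamma_L+\Gamma_R}\ .$$

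*Proof.* Put $d=\mu_L-\mu_R$, so that (2.9) reads $\Sigma_L+\Sigma_R=2\kappa dJ$.

*Lower bound:* Since $W$ and $\widetilde W$ are contractions, Lemma 2.2 gives $\Gamma_a|p_a|\le\sqrt{\Gamma_a\Sigma_a/2}$ for $a=L,R$. By (4.1) and the Cauchy-Schwarz inequality,

$$|z_L-z_R|\le\frac1s\sqrt{(\Gamma_L+\Gamma_R)\,\kappa dJ}\ \le\ \frac d2+\frac{\kappa(\Gamma_L+\Gamma_R)}{2s^2}\,J\ ,$$

where the second step uses $\sqrt{uv}\le\frac12(u+v)$. On the other hand, (2.5) gives $d=2RJ+z_L-z_R$. Together,

$$d\le\Big(4R+\frac{\kappa(\Gamma_L+\Gamma_R)}{s^2}\Big)J\ .$$

*Upper bound:* The first inequality of Lemma 2.2, combined with (2.6), gives $\Sigma_a\ge\Gamma_aJ^2/2$. The second one with $B=1$, combined with (2.5), gives $\Sigma_a\ge2J^2/\Gamma_a$. Averaging these two bounds and summing over $a$, we find

$$2\kappa dJ\ge\Big(R+\frac{\Gamma_L+\Gamma_R}4\Big)J^2\ .\qquad∎$$

### 4.3 Example: Maximal driving and optimality of the constant

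For opposite reservoirs with $\mu=1$, the theorem in [Pr11b] states that $\rho=\Omega\Omega^*/\operatorname{tr}(\Omega\Omega^*)$, where $\Omega$ is an explicit matrix product operator which is polynomial in $\Gamma$. Its amplitudes, together with Remark 3.5, show that $\Omega=1+i\Gamma Z+O(\Gamma^2)$. Thus, at fixed $n$,

$$\rho=2^{-n}\big(1+i\Gamma(Z-Z^*)\big)+O(\Gamma^2)\ .\tag{4.4}$$

We use this to test Theorem 4.2. The link between the third order term of the current and the Drude weight bound of [Pr11a] has also been noted in [Na26].

**Proposition 4.5.** *Suppose that $\gamma/\pi$ is irrational. Let $C>0$ be such that, for opposite reservoirs, $J\ge\mu/(2/\Gamma+C\Gamma)$ holds for all $n$, $\Gamma$, $\mu$. Then $C\ge1/(1-\Delta^2)$.*

*Proof.* Take $\mu=1$ and set $t_n=2^{-n}\operatorname{tr}(W^*W)$. From (4.4) and (3.7) we get $p_L=-i\Gamma t_n/(2s)+O(\Gamma^2)$. Then (4.1) and (2.5) give

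$$J=\frac\Gamma2\Big(1-\frac{t_n\Gamma^2}{2s^2}+O(\Gamma^3)\Big)\ .\tag{4.5}$$

Letting $\Gamma\to0$ shows that $C\ge t_n/s^2$ for every $n$.

It remains to see that $t_n\to1$. The three terms in (3.2) are orthogonal with respect to the trace. Hence the numbers $q_j(k)=2^{-n}\operatorname{tr}\big((W_j^k)^*W_j^k\big)$ satisfy, for $k\geq1$,

$$q_j(k)=\cos^2(k\gamma)\,q_{j+1}(k)+\tfrac12\sin^2(k\gamma)\big(q_{j+1}(k-1)+q_{j+1}(k+1)\big)\ ,$$

with $q_j(0)=1$ and $q_{n+1}(k)=0$ for $k\ge1$. Consider the Markov chain on the non-negative integers which moves from $k$ to each of $k\pm1$ with probability $\frac12\sin^2(k\gamma)$ and stays put otherwise. Then $t_n=q_2(1)$ is the probability that this chain, started at $1$, reaches $0$ within $n-1$ steps. For irrational $\gamma/\pi$ no state $k\ge1$ is absorbing, so the chain is a simple random walk with almost surely finite holding times. It therefore reaches $0$ almost surely. ∎

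**Remark 4.6.** (i) For $\gamma=\pi l/m$ in lowest terms, the walk is also absorbed at $m$, so that $t_n\to1-1/m$. For $\Delta=\frac12$, the coefficient $t_n/(2s^2)$ in (4.5) then tends to $\frac49$. This agrees with the expansion of the limiting current

$$\frac{\Gamma\big(\sqrt{81+74\Gamma^2+9\Gamma^4}-7-3\Gamma^2\big)}{4(1+\Gamma^2)}$$

computed in [Pr11b]. At $\Gamma=1$ this current is about $0.351$, while Theorem 4.2 gives $\frac3{10}\le J\le\frac49$.

(ii) The hypothesis $|\Delta|<1$ in Theorem 4.2 cannot be dropped. At $\mu=1$ the current was found in [Pr11b] to decay like $n^{-2}$ for $\Delta=1$, and exponentially for $|\Delta|>1$.

## 5 Polarisations of different size at arbitrary anisotropy

For $|\Delta|\ge1$ the bound of Section 3 is no longer available. We use instead the energy current, whose relevance for spin transport at non-zero magnetisation was pointed out in [ZNP97]. It is invariant under flipping all spins, and so it can distinguish the two reservoirs only if $|\mu_L|\ne|\mu_R|$. Put

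$$Q=\sum_{j=1}^{n-2}[h_j,h_{j+1}]\ ,\qquad G_j=(1+\Delta^2)(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+)+\Delta\,\sigma_j^z\sigma_{j+1}^z\ .\tag{5.1}$$

Reshetikhin's relation for the XXZ chain (see e.g. [GM95]) implies

$$[H,Q]=G_{n-1}-G_1\ .\tag{5.2}$$

This is verified in our normalisation in Appendix A.2.

**Theorem 5.1.** *Let $\Delta\neq0$. There is a constant $C>0$, depending only on $\Delta,\Gamma_L,\Gamma_R$, such that for all $n$ and all $-1<\mu_R<\mu_L<1$,*

$$J\ \ge\ \frac C\kappa\,(\mu_L-\mu_R)(\mu_L+\mu_R)^2\ .$$

*Proof.* In this proof, "bounded" means bounded by a constant depending only on $\Delta,\Gamma_L,\Gamma_R$. Write $u\simeq v$ if $|u-v|$ is at most a bounded multiple of $\sqrt{(\beta_L-\beta_R)J}$.

By Lemma 2.2 and (2.9), every operator $B$ of bounded norm on the sites $2,\dots,n$ satisfies

$$\langle\sigma_1^\pm B\rangle\simeq0\ ,\qquad\langle\sigma_1^zB\rangle\simeq\mu_L\langle B\rangle\ .\tag{5.3}$$

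Any operator $O$ can be written as $B_0+\sigma_1^+B_++\sigma_1^-B_-+\sigma_1^zB_z$, with coefficients of norm at most $\|O\|$. So (2.2) and (5.3) give $\langle\mathcal D_L^*O\rangle\simeq0$ whenever $\|O\|$ is bounded. The same statements hold at the right end.

Apply (2.4) to $O=\sigma_1^+\sigma_2^-$. We have

$$[H,\sigma_1^+\sigma_2^-]=\tfrac12(\sigma_2^z-\sigma_1^z)+\sigma_1^+[h_2,\sigma_2^-]\ ,$$

and so $\langle\sigma_2^z\rangle\simeq\langle\sigma_1^z\rangle\simeq\mu_L$. Using (5.3) again,

$$\langle G_1\rangle\simeq\Delta\,\mu_L\langle\sigma_2^z\rangle\simeq\Delta\,\mu_L^2\ .$$

The reflected argument gives $\langle G_{n-1}\rangle\simeq\Delta\,\mu_R^2$.

Finally, apply (2.4) to $O=Q$. Only the first summand of $Q$ acts on site $1$ and only the last one acts on site $n$. Hence $\langle\mathcal D_L^*Q\rangle\simeq0\simeq\langle\mathcal D_R^*Q\rangle$. By (5.2) we conclude that $\Delta(\mu_L^2-\mu_R^2)\simeq0$. Squaring this estimate and inserting $\beta_L-\beta_R=\kappa(\mu_L-\mu_R)$ gives the claim. ∎

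## A Appendix

### A.1 Proof of Lemma 2.1

*Existence:* Any limit point of the time averages of a solution of the Lindblad equation is a steady state.

*Faithfulness:* Write (2.3) as

$$M\rho+\rho M^*+\sum_\alpha L_\alpha\rho L_\alpha^*=0\ ,\qquad M=-iH-\tfrac12\sum_\alpha L_\alpha^*L_\alpha\ ,$$

where the $L_\alpha$ are the multiples of $\sigma_1^\pm$ and $\sigma_n^\pm$ read off from (2.1). Let $v\in\ker\rho$. Taking the expectation of this equation in $v$ shows that $L_\alpha^*v\in\ker\rho$ for all $\alpha$. Applying the equation to $v$ then shows that $M^*v\in\ker\rho$. Since $|\mu_L|<1$, the space $\ker\rho$ is invariant under the algebra $\mathcal A$ generated by $\sigma_1^+$, $\sigma_1^-$ and $M^*$.

The algebra $\mathcal A$ contains all operators on site $1$. Suppose it contains all operators on the sites $1,\dots,j$, where $j<n$. Expand $M^*$ in the basis of products of $1,\sigma^\pm,\sigma^z$ on these sites. The coefficients are operators on the remaining sites. They can be extracted by multiplying with matrix units on both sides and summing, so they belong to $\mathcal A$. The coefficient of $\sigma_j^\mp$ is $i\sigma_{j+1}^\pm$. By induction, $\mathcal A$ is the full matrix algebra. As $\rho\neq0$, it follows that $\ker\rho=0$.

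*Uniqueness:* The line through two distinct steady states would meet the boundary of the state space in a steady state which is not faithful. ∎

### A.2 Proof of identity (5.2)

The double commutator $[h_k,[h_j,h_{j+1}]]$ vanishes unless $j-1\le k\le j+2$. Since $[h_j,h_{j+2}]=0$, the Jacobi identity gives

$$[h_j,[h_{j+1},h_{j+2}]]+[h_{j+2},[h_j,h_{j+1}]]=0\ .$$

Hence all terms of $[H,Q]$ involving three different bonds cancel. It is therefore enough to show that

$$[h_j+h_{j+1},[h_j,h_{j+1}]]=G_{j+1}-G_j\ ,\tag{A.1}$$

since (5.2) then follows by summing over $j$.

Both sides of (A.1) act on three spins, preserve their total magnetisation, and commute with flipping all three. Both annihilate the state $\uparrow\uparrow\uparrow$. It remains to compare them on the span of $\downarrow\uparrow\uparrow$, $\uparrow\downarrow\uparrow$, $\uparrow\uparrow\downarrow$. In this basis,

$$h_j+h_{j+1}-\Delta=\begin{pmatrix}-\Delta&1&0\\1&-2\Delta&1\\0&1&-\Delta\end{pmatrix},\qquad[h_j,h_{j+1}]=\begin{pmatrix}0&-\Delta&1\\\Delta&0&-\Delta\\-1&\Delta&0\end{pmatrix}.$$

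The commutator of these two matrices is

$$\begin{pmatrix}2\Delta&-1-\Delta^2&0\\-1-\Delta^2&0&1+\Delta^2\\0&1+\Delta^2&-2\Delta\end{pmatrix},$$

which is the matrix of $G_{j+1}-G_j$. ∎
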